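\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Cc}{\mathbb C}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Gg}{\mathbb G}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Xx}{\mathcal X}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ld}{\operatorname{ld}}
\newcommand{\coreg}{\operatorname{coreg}}

\begin{document}
\title[Quasi-Albanese morphisms for anti-nef pairs]{On quasi-Albanese morphisms for pairs with nef anti-log canonical divisor}
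\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the structure of projective pairs with nef anti-log canonical divisor whose quasi-Albanese morphism has a compact fiber, with no assumption on the singularities. This follows from a decomposition theorem over arbitrary bases of nonnegative logarithmic Kodaira dimension. We also show that compactness cannot be dropped, and prove what remains true without it.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a projective manifold with $-K_X$ nef. Its Albanese morphism is locally trivial by Cao \cite{Cao19}, and so is a suitable MRC fibration by Cao and H\"oring \cite{CH19}. These theorems were extended to klt pairs in \cite{CCM21,PZ19,Wan22,MW25}. For log canonical pairs local triviality fails, already in the Calabi-Yau case \cite{BFPT24,CG25}.

Zhu obtained a positive result by considering the quasi-Albanese morphism $\alpha:X^0\to G$ of the klt locus. He proved that if $(X,D_X)$ is log canonical, $K_X+D_X\sim_{\Qq}0$, and $\alpha$ is proper in codimension one, then $\alpha$ is proper, extends to a morphism onto a toric compactification of $G$, and becomes a product after a finite cover \cite[Theorem 1.1]{Zhu26}. His proof rests on Ambro's isotriviality theorem \cite{Amb05}, which needs the Calabi-Yau condition.

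We call a projective pair $(X,D_X)$ \emph{anti-nef} if $-(K_X+D_X)$ is nef. Our first theorem extends Zhu's theorem to anti-nef pairs with arbitrary singularities, under a hypothesis on a single fiber.

\begin{thm}\label{thm1}
Let $(X,D_X)$ be an anti-nef pair and let $\alpha:X^0\to G$ be the quasi-Albanese morphism of its klt locus. Assume that some fiber of $\alpha$ has a compact connected component.
\begin{enumerate}
\item $(X,D_X)$ is log canonical, and $\alpha:(X^0,D_X|_{X^0})\to G$ is a proper locally constant fibration. Every translation of $G$ lifts to an automorphism of $(X,D_X)$.
\item Some open subset $U\subset X$ meets every lc center and is such that $(U,D_X|_U)$ is Zariski locally the product of a smooth variety and a toric pair.
\item $\alpha$ extends to an equidimensional morphism $f:X\to Y$, where $(Y,D_Y)$ is a projective toric compactification of $G$.
\item There are an isogeny $G'\to G$, with induced cover $(Z,D_Z)\to(Y,D_Y)$ of toric compactifications, and a klt anti-nef pair $(V,D_V)$, locally constant over the abelian part $A'$ of $G'$, such that $p:X_Z\to X$ is quasi-\'etale and
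\[(X_Z,p^*D_X)\cong (V,D_V)\times_{A'}(Z,D_Z)\quad\text{over }Z.\]
\item If $-(K_X+D_X)$ is semiample, or if $G$ is a torus, then the isogeny can be chosen so that $(X_Z,p^*D_X)\cong(F,D_F)\times(Z,D_Z)$ over $Z$.
\end{enumerate}
\end{thm}

Here $X_Z$ is the normalization of $X\times_YZ$. Locally constant fibrations are recalled in Definition \ref{def:lc}. In the Calabi-Yau case we recover Zhu's theorem. Every fiber product as in (4) satisfies the hypothesis, so the description is complete up to finite covers. By Examples \ref{exa1}--\ref{exa3}, the twist by $V$ does occur, ``nef'' cannot be replaced by ``effective'', and ``connected component'' cannot be replaced by ``irreducible component''.

We deduce Theorem \ref{thm1} from a statement in which the base is arbitrary.

\begin{thm}\label{thm2}
Let $(X,D_X)$ be an anti-nef pair and let $g:X\dashrightarrow B$ be a dominant rational map. Assume that
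\begin{enumerate}
\item[(a)] $g$ restricts to a proper fibration from a nonempty open subset of $X^0$ onto an open subset of $B$, and
\item[(b)] $\di_X\omega+mD_X\geq0$ for a nonzero rational $m$-canonical form $\omega$ on $B$.
\end{enumerate}
Then there is a normal projective birational model $Y$ of $B$ with the following properties.
\begin{enumerate}
\item The induced map $f:X\to Y$ is an equidimensional morphism, $\di_X\omega=-mD_X^v$, and $D_Y:=-\frac1m\di_Y\omega$ is effective. Thus $(Y,D_Y)$ is a Calabi-Yau pair.
\item There is a finite Galois cover $q:Z\to Y$, \'etale over $Y_{\rm reg}\setminus\Supp D_Y$, such that $p:X_Z\to X$ is quasi-\'etale and $f_Z:(X_Z,p^*D_X^h)\to Z$ is locally constant with klt fiber. The Galois group permutes the leaves. Moreover $p^*D_X^v=f_Z^*D_Z$, where $K_Z+D_Z=q^*(K_Y+D_Y)$.
\item $(X,D_X)$ is klt (resp.\ lc) at $x$ iff $(Y,D_Y)$ is klt (resp.\ lc) at $f(x)$.
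\end{enumerate}
\end{thm}

The hypotheses hold for every fibration $X^0\to B$ with a compact fiber and $\overline\kappa(B)\geq0$ (Lemma \ref{lem:ab}). For the MRC fibration of a klt pair, the conclusion is the theorem of Matsumura and Wang \cite[Theorem 1.1]{MW25}. Their result over smooth bases is an input to our proof. See \cite{Ou21} for related results on foliations of projective manifolds.

Next we remove the compactness hypothesis. In \cite{Zhu25}, Zhu expected his results on non-proper quasi-Albanese morphisms to remain valid for anti-nef pairs. Parts (1) and (2) below confirm this for his structure theorems. They also sharpen the Calabi-Yau case, where he obtained surjectivity in codimension one and a birational contraction $W\dashrightarrow X$.

\begin{thm}\label{thm3}
Let $(X,D_X)$ be a log canonical anti-nef pair with quasi-Albanese morphism $\alpha:X^0\to G$, and let $(\Pp_A,D_{\Pp})$ be a standard compactification of $G$.
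\begin{enumerate}
\item $\alpha$ is a surjective fibration, and $(X^0,D_X|_{X^0})\to G$ is locally stable. In particular, $\alpha$ is flat with reduced fibers.
\item There is a $\Qq$-factorial dlt modification $\mu:(W,D_W)\to(X,D_X)$ such that $\alpha\circ\mu$ extends to a morphism $f:W\to\Pp_A$.
\item Let $S$ be minimal among $W$ and the lc centers of $(W,D_W)$ that meet $f^{-1}G$, and define $D_S$ by adjunction. Then Theorem \ref{thm1} applies to $(S,D_S)$, and the quasi-Albanese variety of $S^0$ is proper and surjective over $G$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
In Theorem \ref{thm3} we have $\dim G\leq\dim X$. If equality holds, then $(X,D_X)$ is a toric compactification of $G$.
\end{cor}

One would like local triviality for $\alpha$ itself and not only on $S$. The last theorem shows that this fails, on a crepant model with the same quasi-Albanese variety, for \emph{every} log canonical pair with $\dim G>0$ that Theorem \ref{thm1} does not cover.

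\begin{thm}\label{thm4}
In Theorem \ref{thm3}, assume that $\dim G>0$, and let $T$ be the torus part of $G$. Then $\coreg(X,D_X)\leq\dim X-\dim T$, and the following are equivalent.
\begin{enumerate}
\item Some fiber of $\alpha$ has a compact connected component.
\item $\alpha$ is proper.
\item $\coreg(X,D_X)=\dim X-\dim T$.
\item For every projective crepant birational morphism of pairs $(X',D_{X'})\to(X,D_X)$ such that $\alpha$ induces a morphism $\alpha':X'^0\to G$, all fibers of $\alpha'$ are homeomorphic.
\end{enumerate}
\end{thm}

For Calabi-Yau pairs, the inequality and the equivalence of (2) and (3) are due to Zhu \cite{Zhu26}.

\subsection*{Outline of the proofs}
A minimal model program need not preserve the nefness of $-(K_X+D_X)$. To prove Theorem \ref{thm2}, we work instead with the family of fibers of $g$ over the Chow variety. After a base change that makes the fibers reduced in codimension one, condition (b) says that the induced boundary is effective. The family is then locally constant by \cite{MW25}.

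The main task is to descend this structure to $X$. We show that an ample divisor of $X$, corrected by the Chow polarization, is nef and has numerically flat direct images (Section 3). Nefness forces $g$ to be a morphism. The canonical flat connection has finite monodromy near every point of $Y$, and Selberg's lemma gives the cover $Z$ (Section 4).

For Theorem \ref{thm1}, the invariant vector fields of $G$ extend to $Y$, so $Y$ is a toric compactification. Since complete toric varieties are simply connected, the monodromy factors through the abelian part. This and the remaining results are proved in Section 5.

\subsection*{Notation and conventions}
The ground field is $\Cc$, and our terminology follows \cite{Kol13}. A pair $(X,D_X)$ consists of a normal variety and an effective $\Qq$-divisor such that $K_X+D_X$ is $\Qq$-Cartier. We write $X^0$ for its klt locus and $\ld(E;X,D_X)$ for log discrepancies. The coregularity of an lc pair is the least dimension of a stratum of a dlt modification, the whole variety being counted as a stratum.

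By a fibration we mean a dominant morphism of normal varieties whose general fiber is irreducible. The horizontal and vertical parts of a divisor $D$ are denoted by $D^h$ and $D^v$. Let $X\dashrightarrow B$ be dominant and let $\omega$ be a rational $m$-canonical form on $B$. Then $\di_X\omega$ is the divisor of the pullback of $\omega$, viewed as a rational section of $(\Omega_X^{\dim B})^{\otimes m}$ on $X_{\rm reg}$. It is vertical.

\section{Quasi-Albanese morphisms}

\begin{defn}[Toric compactification]
Let $G$ be a quasi-abelian variety, that is, an extension of an abelian variety $A$ by a torus $T$. A toric compactification of $G$ is a variety $Y=G\times^TX_\Sigma$, where $X_\Sigma$ is a complete toric variety of $T$, together with the reduced divisor $D_Y=Y\setminus G$. It is standard if $X_\Sigma=(\Pp^1)^{\dim T}$. The pair $(Y,D_Y)$ is lc, its klt locus is $G$, and $-D_Y$ is the divisor of an invariant volume form of $G$.
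\end{defn}

The invariant forms of $G$ are logarithmic on a standard compactification. Hence their pullbacks under rational maps have at most logarithmic poles.

\begin{defn}[Quasi-Albanese morphism]
The quasi-Albanese morphism $\alpha:X^0\to G$ is the morphism to a quasi-abelian variety through which every other such morphism factors uniquely. It exists by \cite{Ser59}. By uniqueness, its image lies in no translate of a proper algebraic subgroup.
\end{defn}

\begin{lem}\label{lem:alb}
Let $(X,D_X)$ be a pair with quasi-Albanese morphism $\alpha:X^0\to G$.
\begin{enumerate}
\item A rational map from $X^0$ to an abelian variety is a morphism. So is a rational map to a quasi-abelian variety that is defined in codimension one.
\item Let $\nu:X'\to X$ be proper and birational, and let $X''\supset\nu^{-1}X^0$ be open in $X'$. If $\alpha\circ\nu$ extends to $X''$, then the extension is the quasi-Albanese morphism of $X''$.
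\item Let $e=\dim\overline{\alpha(X^0)}$. If the pullbacks of the invariant $e$-forms of $G$ span a one-dimensional $\Cc$-vector space, then $\alpha$ is dominant.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A rational map to an abelian variety is a morphism on a resolution of $X^0$. It descends because the fibers of the resolution are rationally chain connected \cite[Corollary 1.5]{HM07}. The second claim follows, as $X^0$ is normal and a quasi-abelian variety is affine over its abelian part.

(2) A morphism from $X''$ to a quasi-abelian variety induces a rational map on $X^0$ that is defined in codimension one. Now apply (1).

(3) Translate the tangent spaces of $\overline{\alpha(X^0)}$ at general points to the origin. Their Pl\"ucker coordinates are constant, so they equal a fixed subspace $\mathfrak h$ of the Lie algebra of $G$. Hence $\overline{\alpha(X^0)}$ is invariant under $\exp\mathfrak h$. Its stabilizer has dimension at least $e$, so it is a translate of a subgroup. Therefore it is $G$.
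\end{proof}

\begin{lem}\label{lem:toric}
Let $Y$ be a normal projective variety on which a quasi-abelian variety $G$ acts with an open free orbit. Then $Y$ is a toric compactification of $G$, and $\pi_1(Y)=\pi_1(A)$.
\end{lem}
\begin{proof}
By \cite[Theorem 2]{Bri10}, there is an equivariant morphism from $Y$ to the quotient of $A$ by a finite subgroup. Since $Y$ is normal, the rational map $Y\dashrightarrow A$ is a morphism as well. Hence $Y=G\times^TY_0$, where the fiber $Y_0$ is normal and has a dense free $T$-orbit. Complete toric varieties are simply connected \cite[Section 3.2]{Ful93}.
\end{proof}

\begin{exa}\label{exa1}
Let $L$ be a non-torsion line bundle of degree zero on an elliptic curve $A$, and let $V=\Pp(\Oo_A\oplus L)$. The pair $(V\times\Pp^1,V\times\{0,\infty\})$ is anti-nef, and $\alpha:V\times\Gg_m\to A\times\Gg_m$ is proper. No isogeny trivializes this $\Pp^1$-bundle, since no isogeny of $A$ trivializes $L$.
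\end{exa}

\begin{exa}\label{exa2}
Let $X$ be the blowup of $\Pp^1\times\Pp^1$ at $(1,1)$, with exceptional curve $E$. Let $D_X$ be the sum of the fibers of the first projection over $0$ and $\infty$, and let $C$ be the strict transform of $\Pp^1\times\{1\}$. Then $-(K_X+D_X)\sim2C+E$ is effective. The morphism $\alpha:X^0\to\Gg_m$ is proper and has exactly one reducible fiber.
\end{exa}

\begin{exa}\label{exa3}
Start from $\Pp^1\times\Pp^1$ with its toric boundary. Blow up $(1,0)$, and then the point where the exceptional curve meets the strict transform of the boundary. With the strict transform of the boundary, we get a log smooth Calabi-Yau pair with $G=\Gg_m$. The general fiber of $\alpha$ is $\Gg_m$, while $\alpha^{-1}(1)$ is a chain $\mathbb A^1\cup\Pp^1\cup\mathbb A^1$.
\end{exa}

\section{Locally constant fibrations}

\begin{defn}[Locally constant fibration]\label{def:lc}
Let $h:W\to S$ be a proper fibration, let $\Delta$ be a $\Qq$-divisor on $W$, and let $\widetilde S$ be the universal cover of $S$. We call $h:(W,\Delta)\to S$ locally constant if there is a representation $\pi_1(S)\to\Aut(F,\Delta_F)$ such that
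\[(W,\Delta)\cong(\widetilde S\times F,\widetilde S\times\Delta_F)/\pi_1(S)\]
analytically over $S$. The images of the sets $\widetilde S\times\{x\}$ are the leaves.
\end{defn}

We use the following two results. A vector bundle is numerically flat if it is nef and its determinant is numerically trivial.

\begin{thm}[{\cite[Theorem 4.1 and its proof]{MW25}; see also \cite[Appendix A]{PZ19}}]\label{thm:MW}
Let $(W,\Delta)$ be a projective klt pair and let $h:W\to S$ be a fibration onto a smooth projective variety. If $-(K_{W/S}+\Delta)$ is nef, then $h:(W,\Delta)\to S$ is locally constant.
\end{thm}

\begin{thm}[{\cite{DPS94}, \cite[Section 3]{Sim92}; see also \cite[Section 3]{Ou21}}]\label{thm:simpson}
Numerically flat vector bundles on smooth projective varieties carry canonical flat holomorphic connections. These are compatible with pullbacks and tensor products. Every homomorphism of numerically flat bundles, and in particular every global section, is parallel.
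\end{thm}

Let $h:W\to Y$ be a fibration of projective varieties, and let $(W,\Delta)$ be a pair that is lc over the generic point of $Y$. For a prime divisor $Q$ over $Y$, put
\[t_Q=\inf\{\ld(E;W,\Delta)/c\ :\ \ord_E|_{K(Y)}=c\cdot\ord_Q,\ c>0\},\]
where $E$ runs through the prime divisors over $W$. The discriminant on a birational model $Y'$ of $Y$ is $B_{Y'}=\sum_{Q\subset Y'}(1-t_Q)Q$. Note that $B_Y\geq0$ because $\Delta\geq0$. The next lemma follows the use of the generalized canonical bundle formula in \cite{BFPT24}.

\begin{lem}\label{lem:disc}
Let $D_Y\leq B_Y$ be a $\Qq$-divisor such that $K_Y+D_Y$ is $\Qq$-Cartier and $N=h^*(K_Y+D_Y)-(K_W+\Delta)$ is nef. Then $t_Q=\ld(Q;Y,D_Y)$ for every prime divisor $Q$ over $Y$. In particular, $B_Y=D_Y$.
\end{lem}
\begin{proof}
Let $\nu:Y'\to Y$ be a sufficiently high resolution containing $Q$, and write $K_{Y'}+D_{Y'}=\nu^*(K_Y+D_Y)$. The moduli part of the generalized pair $(W,\Delta+N)$ on $Y'$ is $M=D_{Y'}-B_{Y'}$. It is nef by \cite[Theorem 1.4]{Fil20}. (Vertical coefficients greater than one are harmless, since subtracting a pullback from $\Delta$ does not change the moduli part.) As $\nu_*M\leq0$, the negativity lemma gives $M\leq0$. Hence $M=0$.
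\end{proof}

In the setting of Theorem \ref{thm:MW}, let $C\to S$ be a morphism from a smooth projective curve. By local triviality, the base change $(W_C,\Delta_C)$ is klt and $-(K_{W_C/C}+\Delta_C)$ is nef. Numerical flatness of normalized direct images is the key idea of \cite{DPS94,Cao19,CH19,PZ19}. We need it for a prescribed divisor, so we give a proof.

\begin{prop}\label{prop:flat}
In the setting of Theorem \ref{thm:MW}, let $d$ be the dimension of a fiber $F$. Let $L$ be an $h$-ample Cartier divisor such that $L^{d+1}\cdot W_C=0$ for all $C\to S$.
\begin{enumerate}
\item $L$ is nef.
\item After replacing $L$ by a multiple, $\Ee=h_*\Oo_W(L)$ is numerically flat, $W$ embeds in $\Pp(\Ee)$, and the canonical connection of $\Ee$ preserves $(W,\Delta)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) It suffices to show that $M=L+\epsilon F$ is nef on $W_C$, for all $C$ and all rational $\epsilon>0$. For large and divisible $k$, the higher direct images of $kM$ vanish, so $h^0(kM)\geq\chi(kM)$. Since $M^{d+1}>0$, the divisor $M$ is big. Write $M\sim_{\Qq}H+\Theta$ with $H$ ample and $\Theta\geq0$. For $0<\delta\ll1$, choose an effective $H'\sim_{\Qq}\delta H-(K_{W_C/C}+\Delta_C)$ such that $\Xi=\Delta_C+\delta\Theta+H'$ is a klt boundary. Then $\delta M\sim_{\Qq}K_{W_C/C}+\Xi$. The direct images of sufficiently divisible multiples of this divisor are nef \cite[Theorem 1.1]{Fuj17}. Since $M$ is relatively ample, it is nef.

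(2) Let $R$ be either $W$ or the reduced sum of the components of $\Delta$ with a given coefficient. Then $R$ is locally trivial over $S$, so $R_C$ is reduced and its components dominate $C$. Put $\Ee_{k,R}=h_*\Oo_R(kL)$. After replacing $L$ by a multiple, $L$ is $h$-very ample, and for all $k\geq1$ the sheaf $\Oo_R(kL)$ has no higher cohomology on the fibers and $\Sym^k\Ee\to\Ee_{k,R}$ is surjective. In particular, $\Ee_{k,R}$ is locally free and commutes with base change.

\textit{Step 1. The bundles $\Ee_{k,R}$ are nef.}

Let $P$ be a divisor of positive degree on $C$. By (1), $L+h^*P-(K_{W_C/C}+\Delta_C)$ is ample. Kawamata-Viehweg vanishing gives $H^1(C,\Ee|_C\otimes\Oo_C(K_C+P))=0$. By Serre duality, $\Ee|_C$ has no quotient line bundle of negative degree. As $C\to S$ is arbitrary, $\Ee$ is nef, and so is $\Ee_{k,R}$.

\textit{Step 2. If $L^{\dim R_1}\cdot R_1=0$ for every component $R_1$ of $R_C$, then $\deg\Ee_{k,R}|_C=0$.}

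Otherwise the degree is positive, and the first step $\mathcal A$ of the Harder-Narasimhan filtration of $\Ee_{k,R}|_C$ is ample. Its sections do not all vanish on some component $R_1$. For $c\in C$ and $j\gg0$, the bundle $\Sym^j\mathcal A\otimes\Oo_C(-c)$ is globally generated. Since $R_1$ is integral, $jkL-F$ has a nonzero section on $R_1$. As $L$ is nef,
\[jk\,L^{\dim R_1}\cdot R_1\geq L^{\dim R_1-1}\cdot F\cdot R_1>0,\]
which is a contradiction.

\textit{Step 3. Conclusion.}

Step 2 applies to $R=W$. Hence $\chi(W_C,kL)=(1-g(C))\chi(F,kL)$ for all $k\geq1$. Comparing the coefficients of $k^d$ gives $K_{W_C/C}\cdot L^d=0$. Thus
\[\Delta_C\cdot L^d=(K_{W_C/C}+\Delta_C)\cdot L^d\leq0.\]
Since $L$ is nef, Step 2 applies to every $R$. So all $\Ee_{k,R}$ are numerically flat. By Theorem \ref{thm:simpson}, the kernels of the maps $\Sym^k\Ee\to\Ee_{k,R}$ are parallel. They define $R$ in $\Pp(\Ee)$, so parallel transport preserves $R$.
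\end{proof}

\section{Almost holomorphic fibrations}

\begin{lem}\label{lem:ab}
Let $(X,D_X)$ be a projective pair and let $g:X^0\to B$ be a fibration. If some fiber of $g$ has a compact connected component, then condition (a) of Theorem \ref{thm2} holds. Condition (b) holds for every nonzero logarithmic $m$-canonical form $\omega$ on a resolution of $B$.
\end{lem}
\begin{proof}
Extend $g$ to a proper morphism $\bar g:\overline X\to B$, where $\overline X$ is normal and contains $X^0$ as a dense open subset. Since $B$ is normal, $\bar g$ has connected fibers. A compact connected component of $g^{-1}(b)$ is open and closed in $\bar g^{-1}(b)$, hence equal to it. So the closed set $\bar g(\overline X\setminus X^0)$ misses $b$, which gives (a).

Let $E\subset X$ be a prime divisor. If $E$ meets $X^0$, then $\ord_E$ has a center on the resolution of $B$, so $\omega$ has no pole along $E$. Otherwise $E$ has coefficient at least one in $D_X$, while the pole of $\omega$ has order at most $m$.
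\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $d=\dim X-\dim B$ and fix a very ample divisor $H$ on $X$. Replacing $\omega$ by a power, we assume that $mD_X$ is integral and $m(K_X+D_X)$ is Cartier.

Let $Y$ be the normalization of the closure, in the Chow variety of $X$, of the set of general fibers of $g$. Let $\Xx\subset X\times Y$ be the closure of the graph of $X\dashrightarrow Y$. The fibers of $\Xx\to Y$ have dimension $d$. By (a), there is a smooth dense open subset $Y_1\subset Y$ over which $\Xx$ is an open subset $X_1\subset X^0$ and is flat with normal fibers.

Take a resolution $Y'\to Y$ on which the preimage of $Y\setminus Y_1$ is an snc divisor. Kawamata's covering trick \cite[Theorem 17]{Kaw81} gives a smooth finite Galois cover $S\to Y'$ whose ramification indices along this divisor are sufficiently divisible. Let $W$ be the normalization of the main component of $\Xx\times_YS$, with projections
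\[h:W\to S,\qquad \pi:W\to X.\]
Then $W\to X\times S$ is finite and $h$ is an equidimensional fibration. By Abhyankar's lemma, $h$ is smooth at the codimension one points of $W$. We shrink $Y_1$ so that $S\to Y$ is a Galois \'etale cover over $Y_1$.

Put $D_S=-\frac1m\di_S\omega$, write $K_W+D_W=\pi^*(K_X+D_X)$, and set $\Delta=D_W-h^*D_S$. Since $K_S+D_S\sim_{\Qq}0$,
\begin{equation}\label{equ:rel}
K_{W/S}+\Delta\sim_{\Qq}\pi^*(K_X+D_X).
\end{equation}

\textit{Step 1. $\Delta$ is effective and horizontal, and $(W,\Delta)$ is klt.}

Effectivity is a logarithmic version of adjunction for the family of leaves of a foliation \cite[Remark 3.12]{AD14}. Over the generic point of $S$, the pair $(W,\Delta)$ is a base change of $(X_1,D_X)$, so there $\Delta$ is effective and the pair is klt.

Let $E\subset W$ be a vertical prime divisor, let $w$ be its generic point, and put $x=\pi(w)$ and $Q=h(E)$. Since $E\to X\times Q$ is finite, there are $x_1,\dots,x_d\in\Oo_{X,x}$ that restrict to a transcendence basis of $K(E)$ over $K(Q)$. As $h$ is smooth at $w$, the form $dx_1\wedge\dots\wedge dx_d$ generates $\Omega^d_{W/S}$ at $w$. Consider the rational $m$-canonical form
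\[\tau=(dx_1\wedge\dots\wedge dx_d)^{\otimes m}\wedge\omega\]
on $X$. Near $w$ we have $\di_W\tau=-mh^*D_S$. Near $x$ we have $\di_X\tau\geq\di_X\omega\geq-mD_X$ by (b). So $\di_X\tau+mD_X$ is an effective Cartier divisor near $x$. Its pullback $\di_W\tau+mD_W$ equals $m\Delta$ near $w$. Hence $\Delta\geq0$.

By \eqref{equ:rel}, Lemma \ref{lem:disc} applies to $h$ and the zero divisor on $S$. It shows that every vertical divisor over $W$ has log discrepancy at least one. This proves Step 1. In particular, Theorem \ref{thm:MW} applies to $h$. Let $(F,D_F)$ be the fiber.

\textit{Step 2. $X\dashrightarrow Y$ is an equidimensional morphism $f$.}

Let $\lambda$ be the ample divisor on $Y$ given by the Chow forms with respect to $H$. For a smooth projective curve $C\to S$, we have
\[\lambda\cdot C=(\pi^*H)^{d+1}\cdot W_C.\]
Indeed, both sides count the cycles $\pi_*[W_c]$, $c\in C$, that meet a general linear subspace of codimension $d+1$. Put $a=(d+1)(H^d\cdot F)$ and $L=a\,\pi^*H-h^*\lambda$. Then $L$ is $h$-ample, and
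\[L^{d+1}\cdot W_C=a^{d+1}(\lambda\cdot C)-(d+1)a^d(H^d\cdot F)(\lambda\cdot C)=0.\]
By Proposition \ref{prop:flat}(1), $L$ is nef. Hence $aH-\lambda$ is nef on $\Xx$. It would be negative on a curve contracted by $\Xx\to X$, so there is no such curve. Thus $\Xx\to X$ is finite and birational, and therefore an isomorphism.

Now $L$ is the pullback of the $f$-very ample divisor $L_X=aH-f^*\lambda$. Replace both by a multiple as in Proposition \ref{prop:flat}(2). From now on, the leaves of $h$ are those given by the canonical connection of $\Ee=h_*\Oo_W(L)$. This connection is invariant under the Galois group of $S\to Y'$, so it descends over $Y_1$. Hence $(X_1,D_X^h)\to Y_1$ is locally constant. Its monodromy
\[\rho:\pi_1(Y_1)\to\Aut(F,D_F)\]
takes values in the linear group of automorphisms induced by $\operatorname{PGL}(H^0(F,L))$.

\textit{Step 3. For $y\in Y$, the map $\pi$ is locally constant along the leaves over the fiber $S_y$. Moreover, $y$ has a connected analytic neighborhood $\Omega$ such that $\rho(\pi_1(\Omega\cap Y_1))$ is finite.}

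Choose sections $s_0,\dots,s_k$ of $L_X$ over an affine neighborhood of $y$ that embed $X_y$. Let $R$ be a resolution of an irreducible component of $S_y$. The $s_i$ pull back to global sections of the numerically flat bundle $\Ee|_R$, and these are parallel by Theorem \ref{thm:simpson}. Hence $[s_0:\dots:s_k]\circ\pi$ is constant along the leaves over $R$. By continuity, this gives the first claim.

It follows that the monodromy of a loop in $S_y$ based at $s$ commutes with the finite morphism $\pi:W_s\to X$. Only finitely many automorphisms of $W_s$ do so. Let $\mathcal N\subset S$ be a neighborhood of $S_y$ that deformation retracts onto $S_y$, and choose $\Omega$ with preimage in $\mathcal N$. Since $Y$ is normal, $\Omega\cap Y_1$ is connected. A subgroup of finite index of $\pi_1(\Omega\cap Y_1)$ lifts to loops in $\mathcal N$. This gives the second claim.

\textit{Step 4. Construction of $Z$.}

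The image $\Lambda$ of $\rho$ is a finitely generated linear group. By Selberg's lemma, it has a torsion-free normal subgroup $\Lambda_0$ of finite index. Let $q:Z\to Y$ be the normal finite Galois cover defined by $\pi_1(Y_1)\to\Lambda/\Lambda_0$, and let $Z_1=q^{-1}Y_1$. By Step 3, the local monodromy near any point of $Z$ is a finite subgroup of $\Lambda_0$, hence trivial. Since $Z$ is normal, $\rho|_{\pi_1(Z_1)}$ factors through $\pi_1(Z)$. So $X_1\times_{Y_1}Z_1$, with its horizontal boundary, extends to a locally constant analytic fiber bundle $X'\to Z$.

We show that $X'=X_Z$. Let $S'$ be a smooth projective variety with generically finite surjective morphisms to $S$ and $Z$ over $Y$. The bundles $W'=W\times_SS'$ and $X'\times_ZS'$ agree, together with their leaves, over a dense Zariski open subset of $S'$. Hence they are isomorphic. A fiber of $W'\to X'$ lies in a leaf and maps to a single point of $Y$. By Step 3, its image in $X$ is finite. Thus the image of $W'$ in $X'\times X$ is finite and bimeromorphic over the normal space $X'$. It is therefore the graph of a morphism $p:X'\to X$. Since $q$ is finite and $p$ is finite on the fibers over $Z$, the morphism $p$ is finite. The normal finite covers $X'$ and $X_Z$ of $X$ agree over $X_1$, so they are equal. The Galois group of $q$ permutes the leaves over $Z_1$, and hence everywhere.

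\textit{Step 5. Ramification and boundaries.}

Let $\gamma$ be a small loop around a prime divisor $Q\subset Y\setminus Y_1$. By Step 3, $\rho(\gamma)$ has finite order. As $\Lambda_0$ is torsion-free, the inertia group of $q$ along a divisor over $Q$ is isomorphic to $\langle\rho(\gamma)\rangle$. In a local product chart of $X_Z$ it acts diagonally, through $\langle\rho(\gamma)\rangle$ on $F$. The action on $F$ is faithful, so no nontrivial element of the Galois group fixes a divisor of $X_Z$ pointwise. Hence $p$ is quasi-\'etale.

Put $D_Z=-\frac1m\di_Z\omega$. Since $p$ is \'etale and $f_Z$ is smooth in codimension one, $p^*\di_X\omega=-mf_Z^*D_Z$. By (b), the divisor $P=p^*D_X^v-f_Z^*D_Z$ is effective, and
\[p^*(K_X+D_X)\sim_{\Qq}K_{X_Z/Z}+p^*D_X^h+P.\]
By local triviality, $K_{X_Z/Z}+p^*D_X^h$ is $\Qq$-Cartier and has the same pullback to $W'$ as $K_{W/S}+\Delta$. Comparing with \eqref{equ:rel}, we get $P\equiv0$, so $P=0$. Thus $\di_X\omega=-mD_X^v$ and $D_Z\geq0$.

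By the Hurwitz formula, $q^*D_Y$ is the sum of $D_Z$ and the ramification divisor. Hence $D_Y$ is effective and contains the branch divisor. By purity, $q$ is \'etale over $Y_{\rm reg}\setminus\Supp D_Y$. This proves (1) and (2). Finally, $(X_Z,p^*D_X)$ is analytically locally $(F,D_F)\times(Z,D_Z)$ with $(F,D_F)$ klt, and $p$ and $q$ are finite and crepant. This gives (3).
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $B$ be the normalization of $\overline{\alpha(X^0)}$ in $K(X)$, and let $e=\dim B$. Then $B\to G$ is finite, and some fiber of the fibration $g:X^0\to B$ has a compact connected component. By Lemma \ref{lem:ab}, Theorem \ref{thm2} applies to $g$ and to every invariant $e$-form $\omega$ of $G$ that is nonzero on $B$. All these forms have divisor $-D_X^v$ on $X$, so they are proportional on $B$. By Lemma \ref{lem:alb}(3), $\alpha$ is dominant. We take $\omega=\eta_1\wedge\dots\wedge\eta_e$, where the $\eta_i$ are a basis of the invariant one-forms, and use the notation of Theorem \ref{thm2}.

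\textit{Step 1. $(Y,D_Y)$ is a toric compactification of $G$.}

Since $\omega$ is logarithmic, $D_Y=-\di_Y\omega$ is reduced. We work at the generic point of a prime divisor $Q\subset Y$. If $Q\subset D_Y$, then the $\eta_i$ are a basis of $\Omega^1_Y(\log Q)$. If $Q\not\subset D_Y$, then a divisor of $X$ dominating $Q$ meets $X^0$, by Theorem \ref{thm2}(3). So $\ord_Q$ has a center on $G$, and the $\eta_i$ are regular and form a basis of $\Omega^1_Y$. In both cases the dual vector fields are regular. Since $Y$ is normal, they are global vector fields. They commute because the $\eta_i$ are closed.

Let $G_1\subset\Aut^0(Y)$ be the Zariski closure of the group generated by their flows. It is connected and commutative, and it has an open orbit. The stabilizer of a point of this orbit acts trivially on $Y$, so the orbit is free. The rational map $G_1\dashrightarrow G$ has constant invertible differential, so it is an isogeny followed by a translation. Thus $G_1$ is quasi-abelian, and $Y$ is a toric compactification of $G_1$ by Lemma \ref{lem:toric}. Its boundary is $D_Y$, since $\omega$ is $G_1$-invariant.

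By Theorem \ref{thm2}(3), $(X,D_X)$ is lc and $X^0=f^{-1}G_1$. The universal property of $\alpha$ gives $G_1=G$. This proves (3) and the properness of $\alpha$.

\textit{Step 2. Proof of (4) and (1).}

The cover $q$ is \'etale over $G$, so there it is an isogeny $G'\to G$. The group $G'$ acts on the normalization $Z$. By Lemma \ref{lem:toric}, $(Z,D_Z)$ is a toric compactification of $G'$ and $\pi_1(Z)=\pi_1(A')$. Hence $(X_Z,p^*D_X^h)$ is the pullback of a locally constant bundle $(V,D_V)\to A'$. This bundle is the restriction of $X_Z$ to a section of $Z\to A'$ given by a torus fixed point. So $V$ is projective, and the isomorphism in (4) is algebraic by GAGA. The pair $(V,D_V)$ is klt by local triviality. It is anti-nef because $K_V+D_V$ pulls back to $p^*(K_X+D_X)$.

Let $\mathfrak g$ and $\mathfrak a$ be the Lie algebras of $G$ and $A$, and let $\Gamma$ be the Galois group of $q$. Since $\Gamma$ permutes the leaves, $\alpha$ is locally constant:
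\[X^0=(\mathfrak g\times F)/\pi_1(G),\qquad V=(\mathfrak a\times F)/\pi_1(G').\]
It follows that $\Gamma=\pi_1(G)/\pi_1(G')$ acts on $V$, and that its action on $V\times_{A'}Z$ is diagonal. The group $\mathfrak g$ acts by translations on $V$ and on $Z$, commuting with $\Gamma$. So it acts on $(X,D_X)$, which completes (1).

\textit{Step 3. Proof of (2).}

Write $Z=G'\times^{T'}X_\Sigma$. Let $\Gamma_0\subset\Gamma$ be the kernel of the action on $V$. It acts trivially on $A'$, so $\Gamma_0\subset T'$. Choose a smooth dense $\Gamma$-invariant open subset $V_1\subset V\setminus\Supp D_V$ on which $\Gamma/\Gamma_0$ acts freely, and put $U=(V_1\times_{A'}Z)/\Gamma$. Then $U\to V_1/\Gamma$ is the bundle with toric fiber $X_\Sigma/\Gamma_0$ associated with the $T'/\Gamma_0$-torsor $(V_1\times_{A'}G')/\Gamma$, and $D_X|_U$ is its toric boundary. Torsors under tori are Zariski locally trivial. The lc centers of $X_Z$ are the preimages of those of $Z$, so every lc center of $X$ meets $U$.

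\textit{Step 4. Proof of (5).}

If $G$ is a torus, then $A'$ is a point and $V=F$. If $-(K_X+D_X)$ is semiample, then so is $-(K_V+D_V)$. Choose $\Theta\geq0$ such that $(V,D_V+\Theta)$ is a klt Calabi-Yau pair. It is locally constant over $A'$ by Theorem \ref{thm:MW}, so $\Aut^0(V,D_V+\Theta)\to A'$ is surjective. This group is an abelian variety \cite[Proposition 4.6]{Amb05}. Hence it contains an abelian subvariety $A''$ such that $A''\to A'$ is an isogeny. The action of $A''$ gives $(V,D_V)\times_{A'}A''\cong(F,D_F)\times A''$. Now replace $G'$ by $G'\times_{A'}A''$.
\end{proof}

\begin{rem}\label{rem:coreg}
By Step 3, the dual complex of $(X,D_X)$ is that of a complete toric pair of dimension $\dim T$. Hence $\coreg(X,D_X)=\dim X-\dim T$ in Theorem \ref{thm1}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm3}]
(2) By \cite[Lemma 29]{dFKX17}, there is a $\Qq$-factorial dlt modification $\mu:W\to X$ such that
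\begin{equation}\label{equ:klt}
\mu^{-1}X^0=W\setminus\lfloor D_W\rfloor=W^0.
\end{equation}
Since $W$ is klt, $W\dashrightarrow A$ is a morphism by Lemma \ref{lem:alb}(1). The variety $\Pp_A$ is a fiber product of bundles $\Pp(\Oo_A\oplus L_j)$. The map $W\dashrightarrow\Pp(\Oo_A\oplus L_j)$ is given by a rational section of a line bundle. Its divisor is $P_+-P_-$, where $P_+$ and $P_-$ are effective, are supported on $\lfloor D_W\rfloor$, and have no common component.

The normalized graph of this map is isomorphic to $W$ outside $P_+\cap P_-$, and its fibers over $W$ have dimension at most one. So each exceptional divisor dominates a codimension two stratum of $(W,D_W)$. At the generic point of that stratum, the pair is log smooth with boundary $(xy=0)$, and the section is a unit times $x^a/y^b$ with $a,b>0$. Hence the exceptional divisor is that of a weighted blowup in $x,y$, and it is an lc place.

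Replace $W$ by a $\Qq$-factorial dlt modification of the normalized graph. Condition \eqref{equ:klt} persists, because $\lfloor D_W\rfloor$ is $\Qq$-Cartier and only lc places are extracted. Doing this for each $j$ proves (2). Note that $f^{-1}D_{\Pp}\subset\lfloor D_W\rfloor$.

(1) Let $W\to Y\to\Pp_A$ be the Stein factorization of $f$, let $e=\dim Y$, and let $P$ be the reduced preimage of $D_{\Pp}$ on $Y$. For every invariant $e$-form $\omega$ that is nonzero on $Y$, we have
\[-\di_Y\omega\leq P\leq B_Y,\]
where $B_Y$ is the discriminant. Lemma \ref{lem:disc}, applied to $D_Y=-\di_Y\omega$, gives $\di_Y\omega=-P$. So all such forms are proportional on $Y$, and $\alpha$ is dominant by Lemma \ref{lem:alb}(3). Since $\omega$ has no zeros, $Y\to\Pp_A$ is \'etale over $G$ by purity. It is therefore an isogeny over $G$, and the universal property gives $Y=\Pp_A$. Hence $\alpha$ is a fibration.

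Lemma \ref{lem:disc} also gives
\begin{equation}\label{equ:ld}
\ld(E;W,D_W)\geq c\cdot\ld(Q;\Pp_A,D_{\Pp})\quad\text{if }\ord_E|_{K(G)}=c\cdot\ord_Q,\ c>0.
\end{equation}
Let $\Theta$ be a reduced snc divisor on an open subset of $G$. By \eqref{equ:ld}, the pairs $(W,D_W+f^*\Theta)$ and $(X^0,D_X+\alpha^*\Theta)$ are lc over this subset. By \cite[Corollary 4.55]{Kol23}, this means that $f$ and $\alpha$ are locally stable over $G$. In particular, no fiber of $f$ over $G$ lies in $\Supp D_W$. By \eqref{equ:klt}, $\alpha$ is surjective.

(3) By \eqref{equ:ld}, an lc center that meets $f^{-1}G$ dominates $G$. The pair $(S,D_S)$ is dlt and anti-nef, and its lc centers are those of $(W,D_W)$ that are properly contained in $S$ \cite[Theorem 4.19]{Kol13}. By minimality, and since $f^{-1}D_{\Pp}$ is a union of components of $\lfloor D_W\rfloor$, their union is $S\cap f^{-1}D_{\Pp}$. Thus $S^0\to G$ is proper and surjective. It factors through the quasi-Albanese morphism $S^0\to G_S$, which is therefore proper. By Theorem \ref{thm1}, $S^0\to G_S$ is surjective. Hence $G_S\to G$ is proper and surjective.
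\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The inequality follows from Theorem \ref{thm3}(1). If equality holds, then the general fiber of $\alpha$ is a point, so Theorem \ref{thm1} applies. The morphism $f:X\to Y$ is finite and birational, hence an isomorphism, and $D_X=D_Y$ by Theorem \ref{thm2}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Conditions (1) and (2) are equivalent by Theorem \ref{thm1}, and they imply (3) by Remark \ref{rem:coreg}. Take $W$ and $S$ as in the proof of Theorem \ref{thm3}. Since $G_S\to G$ is proper and surjective, the torus part of $G_S$ has dimension $\dim T$. By Remark \ref{rem:coreg},
\[\coreg(X,D_X)\leq\coreg(S,D_S)=\dim S-\dim T\leq\dim X-\dim T.\]
If (3) holds, then $S=W$. So $W^0=f^{-1}G$, and $\alpha$ is proper by \eqref{equ:klt}.

$(2)\Rightarrow(4)$. The preimage of $X^0$ is open in $X'^0$ and proper over $G$, so it equals $X'^0$. By Lemma \ref{lem:alb}(2), $\alpha'$ is the quasi-Albanese morphism of $X'^0$. It is locally constant by Theorem \ref{thm1}.

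$(4)\Rightarrow(2)$. Assume that $\alpha$ is not proper. Then $S\neq W$, so $\lfloor D_W\rfloor$ has a component $P$ that dominates $\Pp_A$. We blow up inside $P$; compare \cite[Example 3.1]{BFPT24}. Let $\Theta$ be a general very ample divisor on $\Pp_A$, and let $R$ be a component of $P\cap f^{-1}\Theta$ that dominates a component of $\Theta$. Then $R$ contains no lc center. At its generic point, $W$ and $P$ are smooth and $D_W=P$. The exceptional divisor $E$ of the blowup at this point has log discrepancy one.

As $W$ is klt, \cite[Corollary 1.4.3]{BCHM10} gives a projective birational morphism $X'\to W$ whose only exceptional divisor is $E$. The crepant pullback $D_{X'}$ is the strict transform of $D_W$. The preimage of $D_{\Pp}$ is a divisor not containing $E$, so it lies in $\lfloor D_{X'}\rfloor$. Hence $\alpha$ induces a morphism $\alpha':X'^0\to G$. By Lemma \ref{lem:alb}(2) and Theorem \ref{thm3}(1), $\alpha'$ is a flat fibration.

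Let $t\in f(R)$ be general. Since $E$ meets $X'^0$ and $f(R)$ is a divisor, $\alpha'^{-1}(t)$ has an irreducible component contained in $E$. It has another component that meets the preimage of $W^0$, because $W^0\to G$ is surjective. So $\alpha'^{-1}(t)$ is reducible, while the general fiber is irreducible. Their top cohomology groups with compact support have different ranks, and (4) fails.
\end{proof}

\begin{rem}
The anti-nef case also gives information on Calabi-Yau pairs with non-proper $\alpha$. In Theorem \ref{thm3}, suppose that $\lfloor D_W\rfloor^h$ is the support of an effective nef $\Qq$-divisor $\Theta$. For $0<\epsilon\ll1$, the pair $(W,D_W-\epsilon\Theta)$ is anti-nef, its klt locus is $f^{-1}G$, and its quasi-Albanese morphism is $f$. The components of $\Theta$ are distinguished from the others by their coefficients. So Theorem \ref{thm1} shows that $(W,D_W)$ is locally constant over $G$.
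\end{rem}

\begin{thebibliography}{BCHM10}

\bibitem[AD14]{AD14} C. Araujo and S. Druel, \emph{On codimension 1 del Pezzo foliations on varieties with mild singularities}, Math. Ann. 360 (2014).

\bibitem[Amb05]{Amb05} F. Ambro, \emph{The moduli b-divisor of an lc-trivial fibration}, Compos. Math. 141 (2005).

\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. Hacon, and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[BFPT24]{BFPT24} F. Bernasconi, S. Filipazzi, Zs. Patakfalvi, and N. Tsakanikas, \emph{A strong counterexample to the log canonical Beauville--Bogomolov decomposition}, arXiv:2407.17260.

\bibitem[Bri10]{Bri10} M. Brion, \emph{Some basic results on actions of nonaffine algebraic groups}, in Symmetry and Spaces, Progr. Math. 278, Birkh\"auser, 2010.

\bibitem[Cao19]{Cao19} J. Cao, \emph{Albanese maps of projective manifolds with nef anticanonical bundles}, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019).

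\bibitem[CCM21]{CCM21} F. Campana, J. Cao, and S. Matsumura, \emph{Projective klt pairs with nef anti-canonical divisor}, Algebr. Geom. 8 (2021).

\bibitem[CG25]{CG25} T. Collins and H. Guenancia, \emph{Log Calabi--Yau manifolds: holomorphic tensors, stability and universal cover}, preprint, 2025.

\bibitem[CH19]{CH19} J. Cao and A. H\"oring, \emph{A decomposition theorem for projective manifolds with nef anticanonical bundle}, J. Algebraic Geom. 28 (2019).

\bibitem[dFKX17]{dFKX17} T. de Fernex, J. Koll\'ar, and C. Xu, \emph{The dual complex of singularities}, Adv. Stud. Pure Math. 74 (2017).

\bibitem[DPS94]{DPS94} J.-P. Demailly, T. Peternell, and M. Schneider, \emph{Compact complex manifolds with numerically effective tangent bundles}, J. Algebraic Geom. 3 (1994).

\bibitem[Fil20]{Fil20} S. Filipazzi, \emph{On a generalized canonical bundle formula and generalized adjunction}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 21 (2020).

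\bibitem[Fuj17]{Fuj17} O. Fujino, \emph{Notes on the weak positivity theorems}, Adv. Stud. Pure Math. 75 (2017).

\bibitem[Ful93]{Ful93} W. Fulton, \emph{Introduction to toric varieties}, Princeton University Press, 1993.

\bibitem[HM07]{HM07} C. Hacon and J. McKernan, \emph{On Shokurov's rational connectedness conjecture}, Duke Math. J. 138 (2007).

\bibitem[Kaw81]{Kaw81} Y. Kawamata, \emph{Characterization of abelian varieties}, Compos. Math. 43 (1981).

\bibitem[Kol13]{Kol13} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge University Press, 2013.

\bibitem[Kol23]{Kol23} J. Koll\'ar, \emph{Families of varieties of general type}, Cambridge University Press, 2023.

\bibitem[MW25]{MW25} S. Matsumura and J. Wang, \emph{Structure theorem for projective klt pairs with nef anti-canonical divisor}, J. Eur. Math. Soc. (2025), arXiv:2105.14308.

\bibitem[Ou21]{Ou21} W. Ou, \emph{Foliations whose first Chern class is nef}, arXiv:2105.10309.

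\bibitem[PZ19]{PZ19} Zs. Patakfalvi and M. Zdanowicz, \emph{The weak Beauville--Bogomolov decomposition in characteristic $p\geq0$}, with an appendix joint with G. Codogni, arXiv:1912.12742.

\bibitem[Ser59]{Ser59} J.-P. Serre, \emph{Morphismes universels et vari\'et\'e d'Albanese}, S\'eminaire Chevalley 4 (1958--59), expos\'e 10.

\bibitem[Sim92]{Sim92} C. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES 75 (1992).

\bibitem[Wan22]{Wan22} J. Wang, \emph{Structure of projective varieties with nef anticanonical divisor: the case of log terminal singularities}, Math. Ann. 384 (2022).

\bibitem[Zhu25]{Zhu25} Y. Zhu, \emph{On quasi-Albanese morphisms for log canonical Calabi-Yau pairs}, arXiv:2511.14580.

\bibitem[Zhu26]{Zhu26} Y. Zhu, \emph{On quasi-Albanese morphisms for log canonical Calabi-Yau pairs II}, arXiv:2610.32782.

\end{thebibliography}

\end{document}
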